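# Collective tunneling of a binary Bose mixture throughout the self-trapped phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the frequency at which a self-trapped mixture of two condensates tunnels as a whole across a double well. For the two-mode model with arbitrary populations, tunneling amplitudes and intraspecies couplings, and any nonzero interspecies coupling, we prove a large-$N$ formula for the splitting of the extremal doublet, including its prefactor. When both species feel nearly the same mean-field bias, the formula is evaluated in closed form and holds uniformly down to zero tunneling. This case contains the symmetric mixture of Naddeo and Citro, whose tunneling exponent turns out to be too small by a factor of two. We also obtain the evolution of a completely localized state and the time at which it becomes a two-species cat state.

## I. Introduction

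Josephson oscillations and self-trapping have been observed with a condensate in a double well [1], and Bose mixtures with tunable interactions are available [2]. At finite atom number self-trapping is temporary. The two trapped configurations form a doublet with a small splitting $\Delta$, and the cloud changes well after a time $\pi\hbar/\Delta$.

For one species, $\Delta$ is known from high-order perturbation theory [3] and, with its prefactor, from semiclassical methods [4]. For two species, Naddeo and Citro [5] treated equal populations and couplings at weak tunneling, constraining the two imbalances to be equal. Other studies concern mean-field dynamics, small oscillations and ground states [6].

Without that constraint the problem is two-dimensional. Klein and Rosenberger [7] extended the tunneling theory of Helffer and Sjöstrand [8] to difference operators, but they assume nondegeneracy of the optimal paths. Their hypotheses also exclude the weak-tunneling limit, where our wells reach the boundary of Fock space. Instanton calculations exist for two coupled spins [9] and for coupled quartic oscillators, where transverse determinants have been evaluated [10]. We know of no sharp result for the binary junction.

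Here we construct the instanton for every self-trapped mixture and prove that it is unique and nondegenerate. This gives $\Delta$ with relative error $O(N^{-1/2})$. We then find a family with unequal populations and tunneling amplitudes for which the answer is explicit.

Section II introduces the model. Section III states and derives the splitting formulas, Section IV applies them to the dynamics, and Section V concludes. The Appendices contain the error estimates.

## II. The model

With one spin of length $N_i/2$ for each species $i=a,b$, the two-mode Hamiltonian is [5]

$$H=\tfrac12\Lambda_a(J_z^a)^2+\tfrac12\Lambda_b(J_z^b)^2+\Lambda_{ab}J_z^aJ_z^b-K_aJ_x^a-K_bJ_x^b,\tag{1}$$

with $K_i>0$ and $N=N_a+N_b$. We take $\Lambda_{ab}>0$, since a rotation of spin $b$ about $x$ reverses this sign. We write $\Delta$ for the difference between the two highest eigenvalues, and $j$ for the species other than $i$.

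The mixture is self-trapped if the mean-field equations

$$z_i=\frac{B_i}{\sqrt{B_i^2+K_i^2}},\qquad B_i=\Lambda_im_i+\Lambda_{ab}m_j,\qquad m_i=\frac{N_iz_i}{2}\tag{2}$$

have a solution with $0<z_i<1$. This happens whenever the mean-field energy is not maximal at zero imbalance. Here $B_i$ is the bias felt by species $i$. Define

$$k_i=\frac{K_i}{B_i},\quad \Omega_i=\frac1{z_i}=\sqrt{1+k_i^2},\quad M=\frac{m_am_b}{m_a+m_b},\quad B=\frac{m_aB_a+m_bB_b}{m_a+m_b},$$

$$g=\frac{\Lambda_{ab}(m_a+m_b)}{B},\quad \delta=\sqrt M\,\frac{B_a-B_b}{B},\quad \kappa^2=1+\Lambda_{ab}\Big(\frac{m_bk_a^2}{B_a}+\frac{m_ak_b^2}{B_b}\Big).\tag{3}$$

We let $N\to\infty$ in either of two regimes.

* **Regime I (general mixtures).** The positive numbers $N_a/N_b$, $k_a$, $k_b$, $B_a/B_b$ and $g$ are arbitrary and fixed.
* **Regime II (matched mixtures).** $N_a/N_b$ and $g$ stay in a compact subset of $(0,\infty)$, while $\delta$, $k_a$ and $k_b$ are bounded. The $k_i$ may tend to zero at any rate.

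Positive constants $c,C$ are uniform within each regime, and $\asymp$ means equality up to such factors. In derivations we set $B=1$, $\nu_i=m_i/N$ and $\gamma=\Lambda_{ab}m_am_b/N$.

Let $n=(n_a,n_b)$ count the atoms in the right well, and put $s_i=(n_i-N_i/2)/m_i$. By (2), $-H$ is unitarily equivalent, through $J_x^i\to-J_x^i$, to

$$\mathcal H=-\sum_iB_i\big(\tfrac12m_is_i^2+k_iJ_x^i\big)+\tfrac12N\gamma(s_a-s_b)^2.\tag{4}$$

Its wells are at $s=\pm\mathbf 1$, where $\mathbf 1=(1,1)$. It commutes with the reflection $n_i\to\bar n_i=N_i-n_i$, and we write $\bar\psi(n)=\psi(\bar n)$.

For one species the hopping element is $t_n=\frac12k_i\sqrt{(N_i-n)(n+1)}$. Introduce

$$\Phi_i(n)=\sqrt{\frac{n!}{(N_i-n)!}}\,(m_ik_i)^{N_i/2-n},\qquad \beta_n=\frac{\Phi_i(n+1)}{\Phi_i(n)},\qquad\Phi=\Phi_a\Phi_b.\tag{5}$$

Then $\Phi_i\bar\Phi_i=1$, and

$$c_i^+:=t_n\beta_n=\tfrac12m_i(\Omega_i^2-s_i^2)+\tfrac12(\Omega_i-s_i),\qquad c_i^-:=t_n/\beta_n=\tfrac12m_ik_i^2.\tag{6}$$

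With $E_c=-\frac12\sum_iB_i[m_i(\Omega_i^2+k_i^2)+\Omega_i]$, we obtain for $n_a,n_b\ge1$ the exact identity

$$\Phi^{-1}(\mathcal H-E_c)\Phi u=-\sum_{i,\pm}B_ic_i^\pm[u(n\pm e_i)-u(n)]+\tfrac12\Big[\sum_iB_is_i+N\gamma(s_a-s_b)^2\Big]u.\tag{7}$$

Its coefficients remain smooth at $k_i=0$, which is the source of uniformity in regime II.

## III. Stationary states

### A. The splitting

Insert $u=A(s)e^{-Nw(s)}$ in (7) and put $p_i=-\partial_iw/\nu_i$. The terms of order $N$ give $h(s,p)=0$, where

$$h=\sum_i\nu_ih_i-\frac\gamma2(s_a-s_b)^2,\qquad h_i=\frac{B_i}2\big[(\Omega_i^2-s_i^2)(e^{p_i}-1)+k_i^2(e^{-p_i}-1)\big].\tag{8}$$

The characteristics, in imaginary time $\tau$, obey

$$\dot s_i=\partial_{p_i}h_i,\qquad \dot p_i=-\partial_{s_i}h_i+(\gamma/\nu_i)(s_i-s_j).\tag{9}$$

The next order gives $d\ln A/d\tau=T(s)-T(\mathbf 1)$, with

$$T=\sum_iB_i\Big\{\big[(\Omega_i^2-s_i^2)e^{p_i}+k_i^2e^{-p_i}\big]\frac{\partial_i^2w}{4\nu_i}-\frac{(\Omega_i-s_i)(e^{p_i}-1)}2+\frac{s_i}2\Big\}.\tag{10}$$

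We choose the solution whose characteristics converge to $(s,p)=(\mathbf 1,0)$, with $w(\mathbf 1)=0$ and $A(\mathbf 1)=1$. Set

$$S_0=\sum_iN_i(\operatorname{artanh}z_i-z_i).$$

**Result 1.** In both regimes $w$ and $A$ extend smoothly along a characteristic through $s=0$, the instanton, and $\partial_b^2w(0)>0$. The splitting is

$$\frac\Delta B=\frac{2\dot s_a(0)A(0)^2}{(1+\Omega_a)(1+\Omega_b)}\sqrt{\frac{\kappa\,m_am_b}{\pi N\,\partial_b^2w(0)}}\;e^{-S_0-2Nw(0)}\big[1+O(N^{-1/2})\big].\tag{11}$$

Moreover $w(0)\ge0$, with equality exactly when $B_a=B_b$.

**Result 2.** Uniformly in regime II,

$$\boxed{\;\Delta=\frac{4(1+\kappa)B^{3/2}}{(1+\Omega_a)(1+\Omega_b)\sqrt{\pi\Lambda_{ab}\mathcal D}}\;e^{-S_0-I\delta^2}\big[1+O(N^{-1/2})\big]\;}\tag{12}$$

where

$$\mathcal D=\frac{\Gamma(2\kappa)\,\Gamma(2\kappa+1)}{\Gamma(2\kappa-\ell)\,\Gamma(2\kappa+1+\ell)},\qquad \ell(\ell+1)=2(1-g).\tag{13}$$

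Either root $\ell$, real or complex, gives the same positive $\mathcal D$. The dependence on the mismatch $\delta$ is Gaussian, with

$$I=\frac g{\kappa\mathcal D}\Big(\int_0^1Q\Big)^2+2g\int_0^1\Big(\frac1{Q(\xi)}\int_\xi^1Q\Big)^2\frac{d\xi}{1-\xi^2},\tag{14}$$

$$Q(\xi)=\Big(\frac{1-\xi}{1+\xi}\Big)^\kappa F(\xi),\qquad F(\xi)={}_2F_1\Big(-\ell,\ell+1;1+2\kappa;\frac{1-\xi}2\Big).$$

### B. Existence of the instanton

Consider regime I. Put $r_i=(\Omega_i^2-s_i^2)^{1/2}$ and $q_i=p_i+\ln(r_i/k_i)$. Then $h_i=B_i[k_ir_i\cosh q_i-\frac12(r_i^2+k_i^2)]$, and

$$\dot s_i=B_ik_ir_i\sinh q_i,\qquad \dot q_i=B_is_i\Big(\frac{k_i\cosh q_i}{r_i}-1\Big)+\frac\gamma{\nu_i}(s_i-s_j).\tag{15}$$

The initial data with $s=0$, $h=0$ and $q_a,q_b>0$ form an open arc. Follow each orbit until some $s_i=1$ or some $q_i=0$. Up to that time the $q_i$ are bounded, since $h=0$. Call the exit *type a* if $s_a=1$ or $q_b=0$, and *type b* if $s_b=1$ or $q_a=0$. Three facts hold at an exit.

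1. Neither $s_a=s_b=1$ nor $q_a=q_b=0$ can occur. Together with $h=0$, either would place the orbit at the equilibrium in finite time.
2. If $q_i=0$, then $\dot q_i<0$. Otherwise $\dot q_i=0$ and $\ddot q_i=-\gamma\dot s_j/\nu_i<0$, so $q_i$ was negative just before.
3. The pair $s_i=1$, $q_i=0$ cannot occur, since (15) would give $\dot q_i\ge0$.

The two types are therefore exclusive and every exit is transversal, so each type is an open set of data. At the endpoint $q_b=0$ of the arc we have $\dot q_b=0$ and $\ddot q_b<0$, so nearby data have type a. Data near the other endpoint have type b.

By connectedness some orbit never exits. Both $s_i$ increase along it, so its limit set has $q=0$, and $h=0$ then forces $s\to\mathbf 1$. The symmetry $(\tau,s,q)\to(-\tau,-s,q)$ extends it to a strictly increasing orbit from $-\mathbf 1$ to $\mathbf 1$.

In either regime, linearizing (9) in $x=s-\mathbf 1$ gives

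$$\dot x_i=B_i(k_i^2p_i-x_i),\qquad \ddot x_i=B_i^2x_i+\frac{B_ik_i^2\gamma}{\nu_i}(x_i-x_j).\tag{16}$$

The two decay rates are positive, with product $\kappa B_aB_b$. In regime I they are distinct, the slow eigenvector has positive components, and the fast one has mixed signs. Since both $x_i$ are negative, the instanton arrives along the slow direction. Thus $\dot s_i\asymp|x|$ and $|\dot q_i|\le C|x|$.

Consequently the instanton is a graph $s_b=f(s_a)$ with $f$ and $f^{-1}$ Lipschitz. Along it $q_i=\hat q_i(s_i)$, with $\hat q_i$ even and Lipschitz. For $|s|>1$ we set $f(s)=s$ and $\hat q_i(s)=0$.

### C. Nondegeneracy

Let $\mathcal C$ be the instanton curve including its endpoints, and $d(s)$ the distance from it. Put $\hat p_i=\hat q_i-\ln(r_i/k_i)$ and $\hat w=-\sum_i\nu_i\int_1^{s_i}\hat p_i$.

Along the instanton, (9) gives $\nu_i\dot h_i=\gamma(s_i-s_j)\dot s_i$. Hence $\partial_a[h(s,\hat p(s))]=\gamma[s_b-f(s_a)]$ for $|s_a|<1$. Integrating from the graph of $f$, we find

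$$-h(s,\hat p(s))=\gamma\int_{f^{-1}(s_b)}^{s_a}[f(y)-s_b]\,dy+\sum_{i:\,|s_i|>1}\frac{\nu_iB_i}2(r_i-k_i)^2\ \ge\ c\,d(s)^2.\tag{17}$$

The integral is the remainder in Young's inequality for $f$. So a sum of two one-species actions is a strict subsolution away from $\mathcal C$, in the sense of weak KAM theory [11].

In regime II we first take $\delta=0$. The instanton is then $s_a=s_b=\tanh(\tau/2)$ with $p=0$. We let $\mathcal C$ be the whole diagonal and take $\hat w=\hat p=0$. The bound $-h(s,\hat p)\ge cd^2$ is immediate.

In both cases let $\mathcal C_+$ be the part of $\mathcal C$ with $\max_is_i\ge-3/4$ and $s_i\le\Omega_i$. A decaying solution of the linearized system is determined by $x(0)$. The stable manifold, which is Lagrangian, is therefore a graph near $\mathbf 1$ and defines $w$ there.

The region $s_i\le\Omega_i$ is forward invariant, and $h$ is convex in $p$ on it. Along characteristics this gives

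$$\frac d{d\tau}(w-\hat w)=(\hat p-p)\cdot\partial_ph\le h(s,\hat p)\le-c\,d^2.\tag{18}$$

Thus $w\ge\hat w$, with equality on $\mathcal C$, and the Hessians satisfy $w''\ge\hat w''$ along the instanton.

Differentiating $h=0$ twice shows that $dw''/d\tau$ equals $w''\operatorname{diag}(\partial_{p_i}^2h_i/\nu_i)\,w''$ plus terms at most linear in $w''$. The quadratic term is nonnegative, so $w''$ is also bounded above when integrated backwards for a finite time. No caustic forms, and $w$ and $A$ are smooth near all of $\mathcal C_+$.

By Gronwall's inequality, $d$ decreases by at most a constant factor in unit time, so (18) gives $w-\hat w\ge cd^2$. Also $w-\hat w\le Cd^2$, because its gradient is Lipschitz and vanishes on $\mathcal C$.

The stable manifold depends smoothly on the parameters, including at $k_i=0$. In regime II the construction therefore persists for bounded $\delta$. The derivative of $w$ with respect to $B_a-B_b$ vanishes on the diagonal at $\delta=0$, since $h(s,0)$ does not depend on the $B_i$. In both regimes we conclude that near $\mathcal C_+$

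$$cNd^2-C\le N(w-\hat w)\le CNd^2+C.\tag{19}$$

Inequality (18) has two further consequences. First, integrating it along a second instanton, and then exchanging the two, shows that they coincide. Second, the same argument with $\hat p=0$ gives

$$w\ge\frac\gamma2\int_0^\infty(s_a-s_b)^2d\tau\ge0.$$

If $w(0)=0$, then $s_a=s_b$ on the instanton, and (9) forces $p=0$ and $B_a=B_b$. The diagonal solution gives the converse.

### D. Current between the wells

Continue the expansion as

$$\Psi_0=\Phi Ae^{-Nw}\Big(1+\sum_{l=1}^{20}a_lN^{-l}\Big).$$

Each $a_l$ solves $\dot a_l=R_l(s)-R_l(\mathbf 1)$. The smooth function $R_l$ is fixed by lower orders, and the subtracted constant is an energy correction. Integration along characteristics gives a smooth $a_l$, because the flow contracts exponentially to $\mathbf 1$. Hence, for some $E_*=E_c+O(1)$,

$$(\mathcal H-E_*)\Psi_0=O(N^{-20})\Psi_0\quad\text{near }\mathcal C_+.\tag{20}$$

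Let $D$ be the set of lattice points with $\max_is_i>-1/2$. We set $\Psi_0=0$ outside $D$ and wherever $d$ exceeds a small constant $d_0$. Appendix A proves the Herring-type formula

$$\Delta=\frac{2\mathcal J}{\|\Psi_0\|^2}[1+O(N^{-1})],\tag{21}$$

$$\mathcal J=B_at_L\sum_{n_b}\big[\Psi_0(L+1,n_b)\bar\Psi_0(L,n_b)-\Psi_0(L,n_b)\bar\Psi_0(L+1,n_b)\big],$$

where $L=\lfloor N_a/2\rfloor$. Appendix B proves

$$\|\Psi_0\|^2=\pi\sqrt{m_am_b/\kappa}\,(1+\Omega_a)(1+\Omega_b)\,e^{S_0}[1+O(N^{-1/2})].\tag{22}$$

By (6), (9) and $\Phi_i\bar\Phi_i=1$, the term of $\mathcal J$ at $s$ is

$$m_a\dot s_a(0)A(0)^2e^{-N[w(s)+w(-s)]}[1+O(|s|+N^{-1})].$$

Since $\hat w(s)+\hat w(-s)=2\hat w(0)$, Section III C gives $\partial_b^2w(0)\ge c$ and a Gaussian bound in $s_b$. Laplace's method yields

$$\mathcal J=m_am_b\,\dot s_a(0)A(0)^2\sqrt{\frac\pi{N\partial_b^2w(0)}}\;e^{-2Nw(0)}[1+O(N^{-1/2})].\tag{23}$$

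Equations (21)–(23) prove Result 1.

### E. Matched mixtures

Put $\xi=(m_as_a+m_bs_b)/(m_a+m_b)$ and $Y=\sqrt M(s_a-s_b)$. The function $w$ vanishes to second order in $(s_a-s_b,\,B_a-B_b)$, so

$$Nw=\tfrac12\theta(\xi)[Y+\delta\eta(\xi)]^2+\delta^2\chi(\xi)+O\big(N^{-1/2}(1+|Y|^3)\big),\tag{24}$$

with $\theta>0$ and $\eta(1)=\chi(1)=0$.

Outside the exponent of (11) we may set $\delta=0$, at a relative cost $O(N^{-1/2})$. Then $\kappa^2=1+g\bar k^2$, where $\bar k^2=M\sum_ik_i^2/m_i$. Write $W=1+2\bar k^2-\xi^2$ and $\xi=\tanh(\tau/2)$. The quadratic part of (8), for $\mathcal W=Nw$, is

$$\dot\xi\,(\partial_\xi+\delta\,\partial_Y)\mathcal W=\xi Y\partial_Y\mathcal W+\tfrac14W(\partial_Y\mathcal W)^2-\tfrac12gY^2.$$

Comparing coefficients gives

$$\dot\theta=\tfrac12W\theta^2+2\xi\theta-g,\qquad \dot\eta=(g/\theta-\xi)\eta-\dot\xi,\qquad \dot\chi=-\tfrac12g\eta^2.\tag{25}$$

In particular $\theta(1)=g/(1+\kappa)$. The substitution $g/\theta-\xi=-\dot Q/Q$ turns the first equation into the Pöschl–Teller equation

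$$\ddot Q=\big[\kappa^2-\tfrac12(1-g)\operatorname{sech}^2(\tau/2)\big]Q.$$

Its decaying solution is the function $Q=e^{-\kappa\tau}F$ of (14).

On the diagonal, (10) reads $d\ln A/d\tau=W\theta/4+\xi-(1+\kappa)/2$. Using $\dot\theta/\theta=W\theta/2+\xi+\dot Q/Q$, we integrate to obtain

$$A=\frac2{1+\xi}\sqrt{\frac{\theta}{\theta(1)F}},\qquad \eta=\frac1Q\int_\xi^1Q,\qquad \chi=g\int_\xi^1\frac{\eta(y)^2\,dy}{1-y^2}.$$

Gauss's summation formula gives $F(-1)=\mathcal D$. Evaluating the Wronskian of $Q(\tau)$ and $Q(-\tau)$ at $0$ and at $\infty$ gives $-Q(0)\dot Q(0)=\kappa\mathcal D$. Therefore

$$\theta(0)=\frac{gQ(0)^2}{\kappa\mathcal D},\qquad \frac{A(0)^2}{\sqrt{\theta(0)}}=\frac{4(1+\kappa)}{\sqrt{g\kappa\mathcal D}}.$$

To the required accuracy, $\dot s_a(0)=\frac12$, $N\partial_b^2w(0)=M\theta(0)$, and

$$2Nw(0)=\delta^2[\theta(0)\eta(0)^2+2\chi(0)]=I\delta^2.$$

Substitution in (11) proves Result 2.

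## IV. Dynamics: completely localized initial states and cat states

Let $\psi_\pm$ be the even and odd states of the doublet, and put $\psi_R=(\psi_++\psi_-)/\sqrt2$. By Appendix A, $\psi_R=\Psi_0/\|\Psi_0\|+O(N^{-10})$. Parity and the moment bounds of Appendix B show that, starting from $\psi_R$,

$$\langle J_z^i(t)\rangle=m_i\cos(\Delta t/\hbar)\,[1+O(N^{-1/2})].$$

Now suppose, in regime II, that $\varrho=N(k_a^2+k_b^2)$ is small. Then $\beta_n^{-2}\le\varrho$ for all $n$. Since $w\ge0$, the relative weight of $\Psi_0$ outside $n=(N_a,N_b)$ is $O(\varrho)$.

The state with every atom in the right well thus differs from $\psi_R$ by $O(\sqrt\varrho+N^{-10})$ in norm. Unitarity preserves this error, so for this initial state and **all** times

$$\langle J_z^i(t)\rangle=\frac{N_i}2\Big[\cos\frac{\Delta t}\hbar+O\big(\sqrt\varrho+N^{-10}\big)\Big].\tag{26}$$

At $t=\pi\hbar/2\Delta$ the state is, with the same accuracy, an equal superposition of all $N$ atoms on the right and all on the left.

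Consider finally the symmetric mixture of [5], with $N_a=N_b$, $\Lambda_i=\Lambda$ and $K_i=K$. Put $\Lambda_+=\Lambda+\Lambda_{ab}$. Then

$$\delta=0,\qquad g=\frac{2\Lambda_{ab}}{\Lambda_+},\qquad z_i^2=1-\Big(\frac{4K}{N\Lambda_+}\Big)^2.$$

Equation (12) therefore holds for every $K$ up to any fixed fraction of the self-trapping threshold $N\Lambda_+/4$. For $K\ll\sqrt N\Lambda_+$, the reflection formula for $\Gamma$ reduces it to

$$\Delta\simeq\frac{\Lambda_+N^{3/2}}2\sqrt{\frac{\mu}{\sin\pi\ell}}\;\Big(\frac{2eK}{N\Lambda_+}\Big)^N,\qquad \mu=\frac{\ell(\ell+1)}2=\frac{\Lambda-\Lambda_{ab}}{\Lambda+\Lambda_{ab}}.\tag{27}$$

As a check, at $\Lambda_{ab}=\Lambda$ the doublet belongs to a single spin $N/2$, whose leading splitting is $\Lambda N^2(K/\Lambda)^N/N!$ [3]. This agrees with (27), since $\mu/\sin\pi\ell\to1/2\pi$.

The tunneling frequency $\omega_0$ of [5] instead scales as $(2eK/N\Lambda_+)^{N/2}$. The difference comes from the constraint $J_z^a=J_z^b$, which the hopping does not preserve. Each hop moves one atom, so transferring the cloud takes $N$ hops.

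The discrepancy is already visible for $N_a=N_b=1$. The exact splitting $\sqrt{K^2+\Lambda_{ab}^2/16}-\Lambda_{ab}/4$ is quadratic in $K$, whereas the constrained model gives a linear one.

## V. Conclusions and perspectives

We have obtained the collective tunneling frequency of a binary junction, with its prefactor, throughout the self-trapped phase and with no assumption on the tunneling path. For given populations and imbalances, the exponent is smallest exactly when the two biases are equal. Near that condition the answer is the explicit formula (12). Elsewhere the constants in (11) are determined by ordinary differential equations along one orbit.

The results concern the extremal doublet of the two-mode model. They are not uniform at the self-trapping threshold or as $\Lambda_{ab}\to0$. The excited doublets, which govern collapses and revivals, remain to be treated.

## Appendix A: Proof of Eq. (21)

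The strategy is the one-well comparison of [7,8], with a maximum principle in place of Agmon estimates.

**1. A product weight.** Write $E_i=-\frac12[m_i(\Omega_i^2+k_i^2)+\Omega_i]$ and $P^2=m_i^2(\Omega_i^2-s_i^2)+m_i\Omega_i$. The Cauchy–Schwarz inequality gives $t_n+t_{n-1}\le k_iP$, and hence

$$-\tfrac12m_is_i^2-t_n-t_{n-1}-E_i\ge\frac{(P-m_ik_i)^2}{2m_i}\ge cN(1-s_i^2)^2-C.\tag{A1}$$

We define $\Theta=\Theta_a\Theta_b$, and a lattice point $o$ with $s(o)=\mathbf 1+O(1/N)$, as follows.

* In regime I, $o_i$ is the first site with $s_i\ge1$. We set $\Theta_i(o_i)=\Phi_i(o_i)$ and $\Theta_i(n+1)/\Theta_i(n)=e^{\hat q_i(s_i)}$.
* In regime II, $o_i$ is the local maximum of $\Phi_i$ near $s_i=1$. We set $\Theta_i=\Phi_i$, except that $\Theta_i$ is held constant to the left of the local minimum near $s_i=-1$.

Then

$$(\mathcal H-E_*)\Theta\ge(cNd^2-C)\Theta.\tag{A2}$$

In regime I this follows from (17) and the Lipschitz property of $\hat q_i$. In regime II it follows from (7), since flattening only raises the local energy at the junction site. Where $\Theta_i$ is constant we use (A1).

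The weight $\Theta$ does not decrease under steps toward $o$. It satisfies $\Theta\asymp\Phi e^{-N\hat w}$ near $\mathcal C_+$ and $\Theta\bar\Theta\le Ce^{-2Nw(0)}$ everywhere.

Let $\partial$ denote the points of $D$ adjacent to its complement. At these points both $s_i\le-\frac12+O(1/N)$. The ratios $\Theta_i(n+1)/\Theta_i(n)$ exceed $1+c$ for $|s_i|\le\frac12$. So $\Theta$ on $\partial$ is exponentially smaller than $e^{-Nw(0)}$, than $\Theta(o)$, and than $\Theta$ on the central square $|s_a|,|s_b|\le\frac14$.

Put $\Psi=\Psi_0+N^{-20}\Theta$, and let $\mathcal H_D$ be the restriction of $\mathcal H$ to $D$. By (19):

* $\Psi_0\le C\Theta$ everywhere;
* $\Psi_0/\Theta$ is exponentially small at the cutoff $d=d_0$;
* $\Psi_0\ge c\Theta$ wherever in $D$ the right side of (A2) is negative.

With (20), these facts give

$$(\mathcal H_D-E_*)\Psi\ge-C_1N^{-20}\Psi,\qquad |(\mathcal H_D-E_*)\Psi_0|\le C(N^{-20}+N\,1_\partial)\Psi.\tag{A3}$$

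**2. A gap.** We use canonical paths [12]. We claim that each $n\in D$ is joined to $o$ by $O(N)$ edges $(y,y')$ in $D$ with $|\mathcal H_{yy'}|\Psi(y)\Psi(y')\ge c\Psi(n)^2$.

First step toward $o$ until $\Psi_0\ge N^{-20}\Theta$. Up to that point $\Psi\asymp N^{-20}\Theta$, and $\Theta$ does not decrease. Then continue as follows.

* In regime I, follow the characteristic to within $O(1/N)$, rounding upward. The exponent of $\Phi e^{-Nw}$ increases along it, because $q_i\dot s_i\ge0$. All hopping elements exceed $c$.
* In regime II, always move the coordinate whose $s_i$ is farther from $s_i(o)$. Initially $Y^2=O(\ln N)$. Then $|Y|$ decreases to $O(N^{-1/2})$ while $\xi$ changes by $O(N^{-1/2}\ln N)$, and afterwards $Y$ stays that small. By (24), $Nw$ increases by at most a constant. On every edge, the hopping element times $\Theta(y')/\Theta(y)$ is at least $t_n\beta_n\ge1$.

This proves the claim. For any function $\zeta$ on $D$,

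$$\langle\zeta\Psi,(\mathcal H_D-E_*)\zeta\Psi\rangle=\sum_{\rm edges}|\mathcal H_{yy'}|\Psi(y)\Psi(y')[\zeta(y)-\zeta(y')]^2+\sum\zeta^2\Psi(\mathcal H_D-E_*)\Psi.$$

If $\zeta(o)=0$, Cauchy–Schwarz along the $O(N^2)$ paths bounds $\|\zeta\Psi\|^2$ by $CN^3$ times the edge sum. With (A3), this gives

$$\mathcal H-E_*\ge cN^{-3}\quad\text{on vectors supported in }D\setminus\{o\}.\tag{A4}$$

**3. The one-well state.** Let $\varphi$ be the ground state of $\mathcal H_D$, with energy $E_D$. Extend it by zero and normalize it by $\varphi(o)=\Psi_0(o)$. The first bound in (A3) and the trial vector $\Psi_0$ give $|E_D-E_*|\le CN^{-20}$.

Let $G$ be the inverse of $\mathcal H-E_*+C_1N^{-20}$ on $D\setminus\{o\}$. That matrix is positive definite with nonpositive off-diagonal entries, and $\Psi$ is a supersolution for it. The maximum principle gives $0\le G(n,y)\le G(y,y)\Psi(n)/\Psi(y)$. By symmetry and (A4),

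$$G(n,y)\le CN^3\min\{\Psi(n)/\Psi(y),\ \Psi(y)/\Psi(n)\}.$$

By (A3), the difference $v=\varphi-\Psi_0$ satisfies

$$|v|\le C\,G\big[N^{-20}(|v|+\Psi)+N\,1_\partial\Psi\big].$$

The first bound on $G$ gives $|v|\le CN^6\Psi$ everywhere. Reinsert this, and use the second bound for the boundary term. That term is then exponentially small relative to $\Psi$ on the central square, so $|v|\le CN^{-9}\Psi$ there. Finally, (A4) gives $\|v\|\le CN^{-10}\|\Psi_0\|$.

**4. The doublet.** By (4) and (A1), an eigenvector with energy below $E_*+1$ satisfies $|\psi(n)|\le(1-c)\max_{y\sim n}|\psi(y)|$ outside small fixed neighborhoods of $\pm\mathbf 1$. By iteration it is exponentially small on and next to $\partial$.

Given three such eigenvectors, choose a combination vanishing at $o$ and $\bar o$. Split it into its parts on $D$ and on the complement of $D$, which lies in the mirror image of $D$. The cross term in the energy is exponentially small, and (A4) or its mirror image applies to each part. So the third eigenvalue of $\mathcal H$ exceeds $E_*+cN^{-3}$.

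The residual $\rho=(\mathcal H-E_D)\varphi$ is supported just outside $D$. Steps 1 and 3 give

$$\|\rho\|^2\le e^{-cN}e^{-2Nw(0)},\qquad \|\rho\|\le e^{-cN}\|\varphi\|,\qquad \langle\varphi,\bar\varphi\rangle\le e^{-cN}\|\varphi\|^2.$$

After normalization, $\varphi\pm\bar\varphi$ are therefore exponentially close to the two lowest eigenvectors.

Temple's inequality [13] states that a unit vector with mean energy $\lambda$ below the second eigenvalue $\lambda_2$, and energy variance $\sigma^2$, places the lowest eigenvalue in $[\lambda-\sigma^2/(\lambda_2-\lambda),\,\lambda]$. Applying it in each parity sector gives

$$E_\pm=E_D\pm\frac{\langle\bar\varphi,\rho\rangle}{\|\varphi\|^2\pm\langle\varphi,\bar\varphi\rangle}+O\Big(\frac{N^3\|\rho\|^2}{\|\varphi\|^2}\Big).$$

Now sum $\bar\varphi\rho-\varphi\bar\rho$ over $n_a\le L$. Since $\rho$ is supported in this half and $\bar\rho$ in the other, $-\langle\bar\varphi,\rho\rangle$ equals $\mathcal J$ with $\varphi$ in place of $\Psi_0$.

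On the cut, step 3 and (19) give $|v|\le CN^{-9}\Theta$. The replacement thus changes $\mathcal J$ by $O(N^{-7})e^{-2Nw(0)}$, while $\mathcal J\asymp N^{3/2}e^{-2Nw(0)}$ by (23). This proves (21).

## Appendix B: Proof of Eq. (22)

Consider one species and drop its index, so that $N$ stands for $N_i$. Put $l=N-n$ and $y=(mk)^2$. Euler's integral gives

$$\Phi(n)^2=(mk)^{-N}\int_0^\infty e^{-x}x^N\,\frac{(y/x)^l}{l!}\,dx.$$

Let $U(x)=x^Ne^{-x+y/x}$. On $x\ge N/2$ its unique maximum is at $x_*=m(\Omega+1)$, where $(\ln U)''=-2/[m(\Omega+1)^2]$.

Replace the range $\{l\le N/2,\ x>0\}$ by $\{l\ge0,\ x\ge N/2\}$. On both difference regions the integrand is largest at $x=N/2$, and the total change is $O(N)U(N/2)$. This is exponentially smaller than $U(x_*)$. Laplace's method gives, uniformly for bounded $k$,

$$\sum_{n\ge N/2}\Phi(n)^2=\sqrt{\pi m}\,(1+\Omega)\,e^{N(\operatorname{artanh}z-z)}[1+O(N^{-1})].$$

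The same representation shows that, under this weight, $l$ is a mixture of Poisson variables of mean $y/x$, up to an exponentially small error. The mixing density is proportional to $U$.

Set $X=\sqrt m\,(s-1)$. To leading order, the Poisson fluctuations contribute $\Omega-1$ to its variance and those of $x$ contribute $(\Omega-1)^2/2$. The sum is $k^2/2$. Expanding the Poisson characteristic function under the integral gives

$$\langle e^{i\alpha X}\rangle=e^{-k^2\alpha^2/4}+O\big((1+|\alpha|^3)N^{-1/2}\big).$$

The mixture also has $\langle|X|^3\rangle\le C$.

Now restore both species. Points with some $s_i<0$ contribute exponentially little to $\|\Psi_0\|^2$, because $\Psi_0\le C\Theta$. Elsewhere, $w\ge0$ and the moment bound allow us to replace $\Psi_0^2/\Phi^2$ by

$$\exp[-N(s-\mathbf 1)\cdot w''(\mathbf 1)(s-\mathbf 1)],$$

with mean error $O(N^{-1/2})$. Writing this Gaussian as a Fourier integral, we find that its mean is

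$$\det\big[1+\operatorname{diag}(k_i^2/\nu_i)\,w''(\mathbf 1)\big]^{-1/2}+O(N^{-1/2}).$$

By (16), the determinant is the product of the two decay rates divided by $B_aB_b$, which is $\kappa$. This proves (22).
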